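# Sharp conditions for the noncommutative–commutative transition of a Brownian particle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Brownian particle linearly coupled to a bath of oscillators, with noncommuting positions and noncommuting momenta. We solve its exact master equation and determine when all its states have become states of ordinary quantum mechanics. The criterion is a pair of matrix inequalities, one of which must hold. It is necessary and sufficient if any number of entangled particles is allowed. It is also necessary and sufficient for a single particle, up to an explicit time. For a fixed bath and a small spatial parameter $\theta$, the transition time is proportional to $\theta^{1/6}$, whereas the earlier white-noise estimate gave $\theta^{1/3}$. For white noise we find the exact time. For a weakly coupled oscillator we find a critical temperature below which all states eventually become nonnegative, but none remains an ordinary quantum state.

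## 1 Introduction

Noncommuting coordinates go back to Snyder [1], and they attracted renewed attention when they appeared in string theory [2]. Their simplest nonrelativistic form deforms the Heisenberg algebra of the $2d$ variables $z=(q,p)$:

$$[\hat z_a,\hat z_b]=i\Omega_{ab},\tag{1}$$

with $\Omega$ real, antisymmetric and invertible. On the plane,

$$\Omega=\begin{pmatrix}\theta E&\hbar I\\-\hbar I&\eta E\end{pmatrix},\qquad 
\Omega_0=\begin{pmatrix}0&\hbar I\\-\hbar I&0\end{pmatrix},\qquad 
E=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\tag{2}$$

where $\Omega_0$ describes ordinary quantum mechanics. Sections 3 and 4 apply to every $d$ and $\Omega$. Elsewhere we use (2), with $\theta,\eta\ge0$ not both zero and $\rho\equiv1-\theta\eta/\hbar^2>0$.

A state $\hat\varrho$ has the characteristic function $\chi(k)=\mathrm{Tr}\,\hat\varrho\, e^{ik\cdot\hat z}$, whose Fourier transform is its noncommutative Wigner function $W$. By the Kastler–Loupias–Miracle-Sole theorem (see [3]), a continuous $\chi$ with $\chi(0)=1$ comes from a state if and only if all the finite matrices

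$$\Big[\chi(k_l-k_j)\,e^{\frac i2k_j^T\Omega k_l}\Big]_{jl}\tag{3}$$

are positive semidefinite. For a Gaussian of covariance $\Sigma$, this means $\Sigma+\frac i2\Omega\ge0$. We call $W$ *ordinary* if it passes the same test with $\Omega_0$ in place of $\Omega$.

Eftekharzadeh and Hu [4] argued that a noncommutative–commutative (NC-C) transition should precede the quantum–classical one. Dias and Prata [5] (see also [6]) extended the Hu–Paz–Zhang equation [7] to the algebra (2) with $\eta=0$. They proposed that the transition be signalled by $W$ becoming ordinary, and we adopt their criterion. For a free particle of mass $M$ in white noise with momentum diffusion coefficient $\Gamma$, they estimated, to first order in $\theta$, that every state is ordinary after

$$t_\theta=\big(3M^2\theta/4\Gamma\big)^{1/3}.\tag{4}$$

Later work described how the sets of noncommutative, ordinary and nonnegative Wigner functions intersect [3], and followed the thermal diffusion of Gaussian states [8]. The analogous time for the onset of nonnegativity is known exactly in Markovian models [9]. We know of no necessary and sufficient condition for the NC-C transition, and of no determination of its time for a bath with memory.

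The difficulty is that the criterion asks for the *positivity* of a Gaussian map. Complete positivity of such maps is well understood [10], and their action on Gaussian inputs has been studied in [11,12]. Positivity on all inputs is harder to express through the parameters of the map [12], and non-Gaussian inputs are known to give strictly stronger tests [13]. Our results are as follows.

(i) We prove two converses to the known sufficient condition (Theorem 1). They make the criterion exact, and they hold for any temperature, coupling and spectral density.

(ii) We find the transition time of the microscopic model for small $\theta$ and $\eta$, including its constant (Theorem 2). The exponent differs from that of (4).

(iii) We find the temperature below which a weakly coupled oscillator has no lasting NC-C transition, although its Wigner function does become nonnegative (Theorem 3).

(iv) We solve the white-noise model to all orders in the deformation (Theorem 4). For $\eta=0$ the transition occurs exactly at $4^{1/3}t_\theta$.

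Sections 2 and 3 describe the bath and the reduced dynamics. Section 4 gives the criterion, and Sections 5–7 apply it. Section 8 says what remains open. The longer proofs are in three appendices.

## 2 A heat bath with noncommuting positions and momenta

The rotation-invariant matrices that we meet on the plane consist of blocks $c_1I+c_2E$. On the eigenspace $E=i\sigma$, with $\sigma=\pm1$, each block becomes the number $c_1+i\sigma c_2$. A $4\times4$ matrix thus splits into two $2\times2$ *sectors*. For a real matrix the two sectors are complex conjugates, and the transpose becomes the adjoint.

Take an oscillator of mass $m$ and frequency $\omega$. In the variables $\zeta=(\sqrt{m\omega/\hbar}\,q,\ p/\sqrt{m\omega\hbar})$ its Hamiltonian is $\hbar\omega|\zeta|^2/2$. If $G$ is the Hermitian matrix $[\zeta_a,\zeta_b]$, then $\dot\zeta=-i\omega G\zeta$. An orthogonal transformation brings $G$ to block-diagonal form and splits the system into two one-dimensional oscillators. The Gibbs state at $\beta=1/k_BT$ is therefore Gaussian, with covariance

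$$\tilde\Sigma=\tfrac12\,G\coth\big(\tfrac12\beta\hbar\omega G\big).\tag{5}$$

In the sector $\sigma=1$,

$$G=\begin{pmatrix}-a&i\\-i&-b\end{pmatrix},\qquad a=\frac{m\omega\theta}{\hbar},\qquad b=\frac{\eta}{m\omega\hbar}.\tag{6}$$

The eigenvalues of $\omega G$ are $w_1=\omega_-$ and $w_2=-\omega_+$, where

$$\omega_\pm=\omega\Big(r\pm\frac{a+b}{2}\Big)>0,\qquad r=\sqrt{1+\tfrac14(a-b)^2}.\tag{7}$$

Normalize the eigenvectors to have squared length $|w_j|/\omega$, convert them back to the variables $(q,p)$, and call them $u_j$. Their position components $u_{j,q}$ are nonzero. Free evolution multiplies $u_j$ by $e^{-iw_jt}$, and in the original variables

$$i\Omega=\sum_j\mathrm{sgn}(w_j)\,u_ju_j^\dagger,\qquad 
\Sigma=\frac12\sum_jc(w_j)\,u_ju_j^\dagger,\qquad c(w)\equiv\coth\frac{\beta\hbar|w|}2 .\tag{8}$$

The bath consists of such oscillators, with parameters $m_n,\omega_n$. The particle couples to it through $\hat q\cdot\hat f$, where $\hat f=\sum_nC_n\hat q^{(n)}$. Under the free evolution of the bath, the dissipation and noise kernels are

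$$\mu_{ab}(t-s)=\frac1{i\hbar}[\hat f_a(t),\hat f_b(s)],\qquad 
\nu_{ab}(t-s)=\frac12\big\langle\hat f_a(t)\hat f_b(s)+\hat f_b(s)\hat f_a(t)\big\rangle.\tag{9}$$

Define the spectral density $J(w)=\hbar^{-1}\sum_{n,j}C_n^2|u^{(n)}_{j,q}|^2\delta(w-w_j^{(n)})$ on the whole real line. By (8), in the sector $\sigma=1$,

$$\mu(t)=-i\int\mathrm{sgn}(w)J(w)e^{-iwt}dw,\qquad 
\nu(t)=\frac\hbar2\int c(w)J(w)e^{-iwt}dw.\tag{10}$$

The unsymmetrized correlation function is

$$\nu(t)+\frac{i\hbar}2\mu(t)=\int S(w)e^{-iwt}dw,\qquad S(w)=\frac\hbar2J(w)\big[c(w)+\mathrm{sgn}\,w\big]\ge0.\tag{11}$$

In the other sector $J(w)$ is replaced by $J(-w)$. A continuum of oscillators is described by the same formulae with a continuous $J$.

## 3 Exact dynamics of the Brownian particle

We now allow any $d$ and $\Omega$. Let the bath variables $\hat y$ have commutator matrix $i\Omega_b$, and let

$$\hat H=\tfrac12\hat z^Th\hat z+\hat z^TC\hat y+\tfrac12\hat y^Th_b\hat y,\qquad h_b>0.$$

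At $t=0$ the bath is in its Gibbs state and is uncorrelated with the particle. The kernels are given by (9), with $\hat f(t)=Ce^{t\Omega_bh_b/\hbar}\hat y(0)$. Define real matrices $X$ and $Y$ by

$$\dot X(t)=\frac{\Omega}{\hbar}\Big[hX(t)+\int_0^t\mu(t-s)X(s)\,ds\Big],\qquad X(0)=I,\tag{12}$$

$$Y(t)=\frac1{\hbar^2}\int_0^t\!\!\int_0^tX(t-s)\,\Omega\,\nu(s-s')\,\Omega^TX(t-s')^T\,ds\,ds'.\tag{13}$$

The next statement extends the master equation of [5] to an arbitrary deformation. Its derivation is the standard Langevin one for linear systems (see [14]), and we claim no novelty for the method.

**Proposition.** *The reduced characteristic function is*

$$\chi_t(k)=\chi_0(X^Tk)\,e^{-\frac12k^TYk}.\tag{14}$$

*Whenever $X(t)$ is invertible,*

$$\frac{\partial W}{\partial t}=-\nabla\cdot(KzW)+\frac12\nabla\cdot D\nabla W,\qquad K=\dot XX^{-1},\quad D=\dot Y-KY-YK^T.\tag{15}$$

*Proof.* The Heisenberg equations are $\hbar\dot z=\Omega(hz+Cy)$ and $\hbar\dot y=\Omega_b(h_by+C^Tz)$. The second gives $Cy(t)=f(t)+\int_0^t\mu(t-s)z(s)ds$. The first is then solved by

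$$\hat z(t)=X(t)\hat z(0)+\hat F(t),\qquad \hat F(t)=\frac1\hbar\int_0^tX(t-s)\Omega\hat f(s)\,ds.\tag{16}$$

The two terms commute and are independent, and $\hat F$ is a centred Gaussian of covariance $Y$. This proves (14). Differentiating (14) gives $\partial_t\chi=k^TK\nabla_k\chi-\frac12k^TDk\,\chi$, which is the Fourier transform of (15). ∎

Put $B=X\Omega X^T$. Since the full evolution preserves (1), equation (16) implies

$$\langle\hat F\hat F^T\rangle=Y+\tfrac i2(\Omega-B).\tag{17}$$

On the plane the particle has Hamiltonian $p^2/2M+M\omega^2q^2/2$, and only the position blocks of $\mu$ and $\nu$ are nonzero. We then write $x(t)=(x_q,x_p)^T$ for the first block column of $X(t)\Omega/\hbar$. Thus $x(0)=(\theta E/\hbar,\,-I)^T$ and $\hat F=\int_0^tx(t-s)\hat f(s)\,ds$.

## 4 The criterion for the NC-C transition

Consider $N$ distinguishable copies of the particle, each with its own bath. Their joint initial state is arbitrary and may be entangled. It evolves by (14), with $X$ and $Y$ replaced by $N$-fold direct sums. At a given time we ask whether the following holds.

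**(P$_N$)** Every initial state of the $N$ particles has evolved into an ordinary Wigner function.

The question posed in [5] is (P$_1$). Define the Hermitian matrices

$$H_\pm=Y+\tfrac i2\big(\Omega_0\pm X\Omega X^T\big),\tag{18}$$

and let $n_\pm$ be their numbers of negative eigenvalues.

**Theorem 1.** *Let $X$ be any real $2d\times2d$ matrix, and let $Y\ge0$ be real and symmetric. For the map (14):*

*(a) If $H_-\ge0$ or $H_+\ge0$, then* (P$_N$) *holds for every $N$.*

*(b) If* (P$_1$) *holds, then $n_++n_-\le d$.*

*(c) If* (P$_N$) *holds for every $N$, then $H_-\ge0$ or $H_+\ge0$.*

The proof is in Appendix 1. Part (a) is the known condition for complete positivity [10], together with its transposed version. Parts (b) and (c) are, to our knowledge, new. In the terminology of Müller-Hermes, Reeb and Wolf [15], part (c) says that a tensor-stable positive Gaussian map is completely positive or completely copositive.

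Parts (a) and (c) settle the problem at all times when the number of particles is unrestricted. For one particle we have the following.

**Corollary.** *Let $\Omega+\Omega_0$ be invertible, and let $t_e\in(0,\infty]$ be the first zero of $\det H_+(t)$. For $t<t_e$,* (P$_1$) *holds if and only if*

$$\langle\hat F(t)\hat F(t)^T\rangle\ \ge\ \tfrac i2(\Omega-\Omega_0).\tag{19}$$

*In that case* (P$_N$) *holds for all $N$.*

*Proof.* The matrix $H_+(0)=\frac i2(\Omega_0+\Omega)$ has $d$ negative eigenvalues, so $n_+=d$ for $t<t_e$. By (a) and (b), (P$_1$) is then equivalent to $H_-\ge0$. By (17), this is (19). ∎

In words, the transition occurs when the correlation matrix of the accumulated noise dominates the deformation of the algebra. On the plane, the right-hand side of (19) equals $-\frac\sigma2\mathrm{diag}(\theta,\eta)$ in the sector $\sigma$. The left-hand side is positive semidefinite, so only $\sigma=-1$ matters. Writing $\mathcal G(t)$ for that sector of $\langle\hat F\hat F^T\rangle$, the condition is

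$$\mathcal G(t)\ \ge\ \tfrac12\Delta,\qquad\Delta=\mathrm{diag}(\theta,\eta).\tag{20}$$

## 5 The transition time for a bath with memory

For small $\theta$, the time (4) is shorter than the correlation time of any fixed bath. The noise cannot then be treated as white, but (20) still applies. Let $I(w)=\sum_nC_n^2\,\delta(w-\omega_n)/2m_n\omega_n$ be the undeformed spectral density, and put

$$s_0=\hbar\!\int_0^\infty\! Ic\,dw,\quad s_1=\hbar\!\int_0^\infty\! wI\,dw,\quad s_2=\hbar\!\int_0^\infty\! w^2Ic\,dw,\quad v=s_2-\frac{s_1^2}{s_0}.\tag{21}$$

The $s_k$ are the moments of $S$ at $\theta=\eta=0$. For nonzero coupling, the Cauchy–Schwarz inequality gives $v>0$, unless $T=0$ and only one bath frequency is coupled.

**Theorem 2.** *Fix $M>0$, $\omega\ge0$, $T\ge0$ and a finite bath with $v>0$. Let $\tau$ be the positive root of*

$$v\,\tau^6=72M^2\theta+18\,\eta\,\tau^2.\tag{22}$$

*There is a $t_0>0$ such that, for each $\delta\in(0,1)$ and all sufficiently small $\theta$ and $\eta$:*

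*(a)* (P$_1$) *fails for $0\le t\le(1-\delta)\tau$;*

*(b)* (P$_N$) *holds for every $N$ when $(1+\delta)\tau\le t\le t_0$.*

The proof is in Appendix 2. It uses only that the bath frequencies are bounded and that the moments of $S$ are continuous in $\theta$ and $\eta$. It therefore also covers continuous baths with these properties. The coupling need not be weak. Two special cases are

$$\tau=\Big(\frac{72M^2\theta}{v}\Big)^{1/6}\quad(\eta=0),\qquad\qquad\tau=\Big(\frac{18\eta}{v}\Big)^{1/4}\quad(\theta=0).\tag{23}$$

For comparison with [5], take $\eta=0$ and an Ohmic bath with sharp cutoff $\Lambda\ll k_BT/\hbar$. Then $S\simeq\Gamma/\pi$ on $|w|<\Lambda$, and $v\simeq2\Gamma\Lambda^3/3\pi$. Hence

$$\tau\simeq(144\pi)^{1/6}\sqrt{t_\theta/\Lambda}.\tag{24}$$

The example in [5] is an electron with $\theta=4\times10^{-40}\,\mathrm m^2$ and $\Gamma=10^{-33}\,\mathrm{kg^2m^2s^{-3}}$, for which $t_\theta\sim10^{-22}$ s. With $\Lambda=10^{13}\,\mathrm s^{-1}$, formula (24) gives $\tau\approx7\times10^{-18}$ s, about five orders of magnitude later.

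## 6 Weak coupling and the critical temperature

We next ask whether the states are ordinary at late times. Let $\omega>0$, and let $a,b,r,\omega_\pm,w_j,u_j,\Sigma$ be the quantities of Section 2 for the Brownian oscillator itself. Put $e_\pm=(\omega_\pm/\omega)\,c(\omega_\pm)$, so that $e_+>e_-$.

**Lemma 1.** *The equation*

$$e_+e_--1=\frac{e_+-e_-}{r}\tag{25}$$

*has a unique solution $T_c>0$. The matrix $\Sigma+\frac i2\Omega_0$ is positive definite for $T>T_c$ and has a negative eigenvalue for $T<T_c$. As $a+b\to0$,*

$$\frac{\hbar\omega}{k_BT_c}=\ln\frac4{a+b}+o(1).\tag{26}$$

*Proof.* Let $G_0$ be (6) with $a=b=0$. After rescaling, and conjugating one sector, the two sectors of $2\Sigma+i\Omega_0$ are $2\tilde\Sigma\pm G_0$. By (5),

$$2\tilde\Sigma=\frac{e_++e_-}2-\frac{e_+-e_-}{2r}\Big(G+\frac{a+b}2\Big).$$

Both sectors have positive trace, and their determinants are $e_+e_--1\pm(e_+-e_-)/r$. The least eigenvalue therefore has the sign of $e_+e_--1-(e_+-e_-)/r$. At $T=0$ this equals $-ab-(a+b)/r<0$. The matrix $\tilde\Sigma$ increases strictly and without bound as $T$ grows, so the least eigenvalue vanishes exactly once.

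Now put $\epsilon=a+b$, fix $\lambda>0$, and choose $\beta$ so that $4e^{-\beta\hbar\omega}=\lambda\epsilon$. Then $e_\pm=1+\frac12(\lambda\pm1)\epsilon+o(\epsilon)$. The two sides of (25) differ by $(\lambda-1)\epsilon+o(\epsilon)$. Taking $\lambda$ on either side of 1 proves (26). ∎

The same temperature governs the exact dynamics at small but finite coupling. Let the spectral density be $g^2J$, where $J$ is continuous and

$$J(w_1),\,J(w_2)>0,\qquad\int Jc\,dw<\infty,\qquad\int_0^\infty|\mu(t)|\,dt<\infty.\tag{27}$$

For example, $J\propto|w|e^{-|w|/\Lambda}$ satisfies these conditions.

**Theorem 3.** *Assume (27) and $T\neq T_c$. There is a $g_0>0$ such that the following hold for $0<g<g_0$.*

*(a) After a time independent of the initial state, every Wigner function is nonnegative.*

*(b) If $T>T_c$, there is a time after which* (P$_N$) *holds for every $N$.*

*(c) If $T<T_c$, then for each initial state there is a time after which its Wigner function is never ordinary.*

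The proof is in Appendix 3. Below $T_c$, the particle thus meets the usual nonnegativity criterion for classicality without undergoing a lasting NC-C transition. With these criteria, the ordering of the two transitions suggested in [4,5] is not universal.

By (26), $T_c$ is only logarithmically small in the deformation. For an electron with $\omega=10^{11}\,\mathrm s^{-1}$, $\theta=4\times10^{-40}\,\mathrm m^2$ and $\eta=0$, it is about 13 mK. This does not make the effect observable. The ordinary uncertainty relation is violated only at relative order $a+b$, and $g_0$ depends on the deformation.

## 7 The white-noise model

The high-temperature, frictionless limit of the Caldeira–Leggett model [16] is defined by $\omega=0$, $\mu=0$ and $\nu(t)=2\Gamma\delta(t)I$. With $\kappa=\eta/\hbar M$, equation (15) becomes

$$\frac{\partial W}{\partial t}=-\frac pM\cdot\nabla_qW-\kappa\,(Ep)\cdot\nabla_pW+\Gamma\Big(\nabla_p+\frac\theta\hbar E\nabla_q\Big)^2W.\tag{28}$$

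Setting $\eta=0$ and dropping the $\theta^2$ term gives equation (90) of [5]. Keeping that term makes the diffusion matrix positive semidefinite.

Here $X$ is a Hamiltonian flow, so $B=\Omega$ and $\mathcal G=2\Gamma\int_0^tx\,x^\dagger ds$ is a sector of $Y$. Equation (12) gives

$$x_p(s)=-e^{i\sigma\kappa s},\qquad x_q(s)=\frac{\hbar}{i\sigma\eta}\big(\rho-e^{i\sigma\kappa s}\big).$$

Consequently $\mathcal G_{pp}=2\Gamma t$, and

$$\mathcal G_{qq}=\frac{2\Gamma\hbar^2}{\eta^2}\Big[(1+\rho^2)t-\frac{2\rho}\kappa\sin\kappa t\Big],\qquad 
\det\mathcal G=\Big(\frac{2\Gamma\hbar\rho}\eta\Big)^2\Big[t^2-\frac4{\kappa^2}\sin^2\frac{\kappa t}2\Big].\tag{29}$$

For $\eta=0$ these are understood as limits. In particular, $\det\mathcal G=\Gamma^2t^4/3M^2$ in that case.

**Theorem 4.** *Let $t_*$ be the largest root of*

$$4\det\mathcal G-2\big(\theta\,\mathcal G_{pp}+\eta\,\mathcal G_{qq}\big)+\theta\eta=0.\tag{30}$$

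*Then* (P$_N$) *holds for all $N$ and all $t\ge t_*$. Moreover,* (P$_1$) *fails at every $t<t_*$, provided that either $\eta=0$ or*

$$(4\mathcal G_{qq}+\theta)(4\mathcal G_{pp}+\eta)<4\hbar^2\quad\text{at }t=t_*.\tag{31}$$

*For $\eta=0$ and every $\theta>0$, the transition time is therefore exactly*

$$t_*=\big(3M^2\theta/\Gamma\big)^{1/3}.\tag{32}$$

*Proof.* The functions $x_q$ and $x_p$ are linearly independent on every interval, so $\mathcal G(t)$ is strictly increasing. By (29), $\det\mathcal G/\mathrm{Tr}\,\mathcal G\to\infty$, so its least eigenvalue diverges. Hence (20) holds precisely on a closed half-line, which starts at the largest zero of $\det(\mathcal G-\Delta/2)$. This zero is $t_*$, and Theorem 1(a) gives the first claim.

Assume (31) and let $t\le t_*$. In either sector, the quadratic form of $H_+$ on the vector $(1,i\lambda)$, with $\lambda>0$, is at most

$$2\mathcal G_{qq}+\tfrac12\theta+\lambda^2\big(2\mathcal G_{pp}+\tfrac12\eta\big)-2\hbar\lambda .$$

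By (31) and monotonicity, this is negative for some $\lambda$. Thus $n_+\ge2$. For $t<t_*$ we also have $n_-\ge1$, and Theorem 1(b) excludes (P$_1$).

Finally, let $\eta=0$, so that (30) gives (32). Fix $t$ and put $R^\pm=q+(\theta/\hbar)Ep\pm tp/2M$. From (16),

$$R^-(t)=R^+(0)-\frac1M\int_0^t\Big(\frac t2-s\Big)f(s)\,ds.$$

The noise term has variance $\Gamma t^3/6M^2$ in each component. In the algebra $\Omega$ we have $[R_1^+,R_2^+]=-i\theta$. There is thus a Gaussian initial state in which both components of $R^+$ have variance $\theta/2$. In the algebra $\Omega_0$ we have $[R^-_1,R^-_2]=-2i\theta$. The evolved state can therefore be ordinary only if $\theta/2+\Gamma t^3/6M^2\ge\theta$, which is $t\ge t_*$. ∎

For fixed $M$ and $\Gamma$, condition (31) holds whenever $\theta$ and $\eta$ are small enough, because $t_*$ then tends to zero.

The estimate (4) thus has the right scaling within this model, but some states are not yet ordinary at $t_\theta$, however small $\theta$ is. It was based on the position variance of the smoothing kernel. Condition (20) involves the position variance *at fixed momentum*, which to leading order is four times smaller.

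## 8 Conclusions and outlook

We have reduced the NC-C transition of a Brownian particle to matrix inequalities on the solution of its exact master equation. They give the transition time for a bath with memory, a critical temperature for a lasting transition, and the exact time in white noise.

The single-particle problem is not settled at all times. On the plane, Theorem 1 leaves exactly one case undecided, namely $n_+=n_-=1$, which cannot occur before $t_e$. For general $X$ and $Y$, this case includes deciding when two local Gaussian channels give every state a positive partial transpose. That question is closely related to the entanglement annihilation problem of [13]. Theorems 2–4 do not depend on it. It would also be useful to estimate $g_0$ in Theorem 3, and to treat initial correlations with the bath.

## Appendix 1

We prove Theorem 1. For the converses we use the coherent-state kernel of the map, a standard tool for Gaussian maps (see, for example, [17]). Lemma 2 generalizes to arbitrary Gaussian maps the use of one-quantum states as probes, which Filippov, Ziman and Termanova applied to pairs of one-mode channels [13]. The proof of (c) is a central limit argument in the spirit of Cushen and Hudson [18].

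**Proof of (a).** The test matrix (3) for $\chi_t$ and $\Omega_0$ is the entrywise product of

$$\chi_0\big(X^T(k_l-k_j)\big)\,e^{\mp\frac i2k_j^TBk_l}\qquad\text{and}\qquad e^{-\frac12k_j^TYk_j}\;e^{k_j^TH_\pm k_l}\;e^{-\frac12k_l^TYk_l}.\tag{33}$$

The first matrix is positive semidefinite for both signs. One sign is (3) at the points $X^Tk_j$, and the other follows by reflecting the points and conjugating. The second matrix is positive semidefinite if $H_\pm\ge0$, by the Schur product theorem applied to the exponential series. The same theorem then applies to their product. Since $H_\pm\ge0$ is preserved by direct sums, the argument covers every $N$.

**The kernel.** Let $\mathcal K(\alpha,\tilde\alpha,\gamma,\tilde\gamma)$ be an entire function of four independent vector variables. We call it *product-positive* if

$$\psi(\partial_\alpha)\,\bar\psi(\partial_{\tilde\alpha})\,\phi(\partial_\gamma)\,\bar\phi(\partial_{\tilde\gamma})\,\mathcal K\big|_0\ge0\tag{34}$$

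for all polynomials $\psi$ and $\phi$. The bar conjugates their coefficients.

By Darboux's theorem, the generators of the algebras $\Omega$ and $\Omega_0$ can be written as

$$\hat z=U\hat a+\bar U\hat a^\dagger,\qquad\hat z_0=V\hat b+\bar V\hat b^\dagger,$$

where $\hat a$ and $\hat b$ each consist of $d$ annihilation operators. Here $UU^\dagger=\Sigma_1+\frac i2\Omega$ and $VV^\dagger=\Sigma_2+\frac i2\Omega_0$, with real vacuum covariances $\Sigma_1,\Sigma_2>0$. Normal ordering gives

$$\langle0|e^{\tilde\alpha\cdot\hat a}\,e^{ik\cdot\hat z}\,e^{\alpha\cdot\hat a^\dagger}|0\rangle=\exp\Big[\tilde\alpha\cdot\alpha+ik^T(U\alpha+\bar U\tilde\alpha)-\tfrac12k^T\Sigma_1k\Big],\tag{35}$$

and likewise for $\hat z_0$. All dot products are bilinear.

Assume (P$_1$). Take the initial vector $|\psi\rangle=\psi(\hat a^\dagger)|0\rangle$, and let $\hat\varrho$ be the ordinary density operator with characteristic function (14). Put $|\phi\rangle=\phi(\hat b^\dagger)|0\rangle$. By Parseval's formula, the nonnegative number $\langle\phi|\hat\varrho|\phi\rangle$ is a positive multiple of

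$$\int\langle\psi|e^{ik\cdot X\hat z}|\psi\rangle\,\langle\phi|e^{-ik\cdot\hat z_0}|\phi\rangle\,e^{-\frac12k^TYk}\,dk .$$

Insert (35) and perform the Gaussian integral. It follows that

$$\mathcal K=\exp\Big[\tilde\alpha\cdot\alpha+\tilde\gamma\cdot\gamma-\tfrac12m^T\Xi^{-1}m\Big]\tag{36}$$

is product-positive, where

$$m=XU\alpha+X\bar U\tilde\alpha-V\gamma-\bar V\tilde\gamma,\qquad\Xi=Y+X\Sigma_1X^T+\Sigma_2>0.$$

In the same way, (P$_N$) makes the product of $N$ copies of $\mathcal K$ product-positive, with $\psi$ and $\phi$ depending on the variables of all the copies.

**A normal form.** The exponent of (36) is

$$\tilde\alpha^TA\alpha+\tilde\gamma^TA'\gamma+\tilde\gamma^TL_+\alpha+\gamma^T\bar L_+\tilde\alpha+\gamma^TL_-\alpha+\tilde\gamma^T\bar L_-\tilde\alpha\tag{37}$$

plus terms $c_1(\alpha)+\bar c_1(\tilde\alpha)+c_2(\gamma)+\bar c_2(\tilde\gamma)$, where $c_1,c_2$ are quadratic forms and

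$$A=I-(XU)^\dagger\Xi^{-1}XU,\qquad A'=I-V^\dagger\Xi^{-1}V,$$

$$L_+=V^\dagger\Xi^{-1}XU,\qquad L_-=V^T\Xi^{-1}XU.$$

For any matrix $Z$, the matrices $I-Z^\dagger\Xi^{-1}Z$ and $\Xi-ZZ^\dagger$ are the two Schur complements of $\begin{pmatrix}\Xi&Z\\Z^\dagger&I\end{pmatrix}$. They therefore have equally many negative eigenvalues and equally many zero eigenvalues. We use this fact twice.

First, take one polynomial in (34) linear and the other constant. This gives $A,A'\ge0$, and hence $\Xi\ge XU(XU)^\dagger$ and $\Xi\ge VV^\dagger$. Replacing $Y$ by $Y+\epsilon I$ makes both inequalities strict. The replacement preserves (P$_N$), since it averages the final state over translations. For small $\epsilon>0$ it also preserves $n_\pm$. We may thus assume $A,A'>0$.

Second, take $Z=(XU,-V)$ and $Z=(XU,-\bar V)$. Then $\Xi-ZZ^\dagger$ equals $\bar H_+$ and $H_-$, respectively. So $n_+$ and $n_-$ are the numbers of negative eigenvalues of

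$$\begin{pmatrix}A&L_+^\dagger\\L_+&A'\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}A&L_-^\dagger\\L_-&\bar A'\end{pmatrix}.\tag{38}$$

Multiplying a kernel by $e^{-c_1(\alpha)-\bar c_1(\tilde\alpha)}$ preserves product-positivity. Indeed, by Leibniz's rule it only replaces $\psi$ in (34) by another polynomial. The same is true of a linear substitution in $\alpha$ accompanied by the conjugate substitution in $\tilde\alpha$, and of the corresponding operations on $\gamma$. All of them can be applied to each of $N$ copies.

We use these operations to remove $c_1$ and $c_2$, and to substitute $\alpha\to A^{-1/2}\alpha$ and $\gamma\to A'^{-1/2}\gamma$. The result is a product-positive kernel $\mathcal K_0$ whose exponent is (37) with $A=A'=I$ and rescaled $L_\pm$. The matrices (38) change by congruences. Therefore

$$n_\pm=\text{the number of singular values of }L_\pm\text{ that exceed }1.\tag{39}$$

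**Lemma 2.** *If a kernel of the form $\mathcal K_0$ is product-positive, then $\min(|L_+u|,|L_-u|)\le1$ for every unit vector $u$.*

*Proof.* Choose $\psi(\xi)=u\cdot\xi$ and put $l_\pm=L_\pm u$. Applying $\psi(\partial_\alpha)\bar\psi(\partial_{\tilde\alpha})$ at $\alpha=\tilde\alpha=0$ leaves

$$\big[1+(\tilde\gamma\cdot l_++\gamma\cdot l_-)(\gamma\cdot\bar l_++\tilde\gamma\cdot\bar l_-)\big]e^{\tilde\gamma\cdot\gamma}.$$

This is the coherent-state kernel of the normally ordered operator $1+{:}\hat C^\dagger\hat C{:}$, where $\hat C=\bar l_+\cdot\hat b+\bar l_-\cdot\hat b^\dagger$. By (34), this operator has nonnegative expectation on finite combinations of number states. By density, the same holds on all Schwartz vectors.

Write $\hat C=\hat C_1+i\hat C_2$ with $\hat C_1,\hat C_2$ Hermitian. Then

$${:}\hat C^\dagger\hat C{:}=\hat C_1^2+\hat C_2^2-\tfrac12\big(|l_+|^2+|l_-|^2\big),\qquad[\hat C_1,\hat C_2]=\tfrac i2\big(|l_+|^2-|l_-|^2\big).$$

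The infimum of $\langle\hat C_1^2+\hat C_2^2\rangle$ over unit vectors is $\frac12\big||l_+|^2-|l_-|^2\big|$. If the commutator is nonzero, it is attained in an oscillator ground state. Otherwise it is approached by squeezing the two commuting quadratures. Hence $1-\min(|l_+|^2,|l_-|^2)\ge0$. ∎

**Proof of (b).** By (39), there are subspaces of $\mathbb C^d$, of dimensions $n_+$ and $n_-$, whose nonzero vectors satisfy $|L_+u|>|u|$ and $|L_-u|>|u|$ respectively. If $n_++n_->d$, they share a unit vector. This contradicts Lemma 2. ∎

**Proof of (c).** Assume (P$_N$) for all $N$, and suppose that $n_+,n_-\ge1$. By (39) there are unit vectors $u,v,u',v'$ with

$$v^\dagger L_+u=\lambda_+>1,\qquad v'^TL_-u'=\lambda_->1.$$

Choose an integer $k\ge1$ with $\lambda_\pm^k>2$. With a phase $\vartheta$ to be fixed, define

$$\psi_0(\xi)=\frac1{\sqrt2}\Big[\frac{(u\cdot\xi)^k}{\sqrt{k!}}+\frac{(u'\cdot\xi)^{k+1}}{\sqrt{(k+1)!}}\Big],\qquad
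\phi_0(\xi)=\frac1{\sqrt2}\Big[\frac{(v\cdot\xi)^k}{\sqrt{k!}}+e^{i\vartheta}\frac{(v'\cdot\xi)^{k+1}}{\sqrt{(k+1)!}}\Big].$$

Denote the operators $\psi_0(\partial_\alpha)$, $\bar\psi_0(\partial_{\tilde\alpha})$, $\phi_0(\partial_\gamma)$, $\bar\phi_0(\partial_{\tilde\gamma})$ by $D_1,D_2,D_3,D_4$. Write $[D]=D\mathcal K_0|_0$.

The kernel $\mathcal K_0$ equals 1 when three of its arguments vanish, so $[D_i]=0$. When two arguments vanish it is the exponential of a bilinear form, which pairs only terms of equal degree. Thus $[D_1D_2]=[D_3D_4]=1$, and

$$\ell_+\equiv[D_1D_4]=\tfrac12\Big(\lambda_+^k+e^{-i\vartheta}(v'^\dagger L_+u')^{k+1}\Big),$$

$$\ell_-\equiv[D_1D_3]=\tfrac12e^{i\vartheta}\Big(\lambda_-^{k+1}+e^{-i\vartheta}(v^TL_-u)^k\Big).$$

Also $[D_2D_3]=\bar\ell_+$ and $[D_2D_4]=\bar\ell_-$.

In each parenthesis, the second term has nonnegative real part for all $\vartheta$ in some closed half-circle. Two closed half-circles always meet. For $\vartheta$ in their intersection, $|\ell_+|>1$ and $|\ell_-|>1$.

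Now take scalar variables $x_1,\dots,x_4$. Apply $\prod_{i=1}^4(1+x_iD_i/\sqrt N)$ to each of $N$ copies of $\mathcal K_0$, and evaluate at the origin. This gives

$$\mathcal K_N(x)=\Big(1+\frac{\mathcal Q(x)}N+O(N^{-3/2})\Big)^N,$$

$$\mathcal Q=x_1x_2+x_3x_4+\ell_+x_1x_4+\bar\ell_+x_2x_3+\ell_-x_1x_3+\bar\ell_-x_2x_4 .$$

The kernel $\mathcal K_N$ is product-positive. Indeed, testing it with a polynomial $\psi$ amounts to testing the $N$ copies of $\mathcal K_0$ with the polynomial

$$\psi(\partial_{x_1})\prod_{n=1}^N\Big(1+\frac{x_1\psi_0(\xi_n)}{\sqrt N}\Big)\Big|_{x_1=0},$$

and likewise for $\phi$.

As $N\to\infty$, $\mathcal K_N\to e^{\mathcal Q}$ uniformly on compact subsets of $\mathbb C^4$. All Taylor coefficients converge, so $e^{\mathcal Q}$ is product-positive. But $e^{\mathcal Q}$ has the form $\mathcal K_0$ with $d=1$ and $L_\pm=\ell_\pm$. Since $|\ell_\pm|>1$, this contradicts Lemma 2. ∎

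## Appendix 2

We prove Theorem 2, working in the sector $\sigma=-1$. The $O$ estimates are uniform for small $\theta$ and $\eta$, and $o(1)$ refers to the joint limit $(t,\theta,\eta)\to0$. In that limit $H_+\to i\Omega_0$. The Corollary therefore applies on an interval $[0,t_0]$ independent of small $\theta$ and $\eta$, and it remains to analyse (20).

By (11) and (16), $\mathcal G$ is the Gram matrix in $L^2(S\,dw)$ of the two functions

$$F_j(w)=\int_0^tx_j(t-s)e^{-iws}ds,\qquad j=q,p.$$

Following [5], we introduce $Q=q+(\theta/\hbar)Ep$. Accordingly we put $x_Q=x_q+i\sigma\theta x_p/\hbar$ and define $F_Q$ in the same way. Equation (12) gives

$$x_p(s)=-1+O(s),\qquad x_Q(s)=-\frac{\rho s}M+O(s^2).$$

Let $\mathbf 1$ and $\mathbf e$ denote the functions $1$ and $-iw$. Expanding the exponential,

$$F_p=-t\,[1+O(t)]\,\mathbf 1-\frac{t^2}2[1+O(t)]\,\mathbf e+O(t^3),$$

$$F_Q=-\frac{\rho t^2}{2M}[1+O(t)]\,\mathbf 1-\frac{\rho t^3}{6M}[1+O(t)]\,\mathbf e+O(t^4).$$

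The bracketed factors do not depend on $w$. The exterior product is therefore

$$F_q\wedge F_p=F_Q\wedge F_p=\frac{\rho t^4}{12M}\,\mathbf 1\wedge\mathbf e+O(t^5).$$

The moments of $S$ are continuous in $\theta$ and $\eta$, by (5) and the continuity of the free flow. Hence $\|\mathbf 1\|^2\to s_0$ and $\|\mathbf 1\wedge\mathbf e\|^2\to s_0s_2-s_1^2=s_0v$. It follows that

$$\det\mathcal G=\frac{s_0v\,t^8}{144M^2}[1+o(1)],\qquad\mathcal G_{pp}=s_0t^2[1+o(1)],$$

$$\mathcal G_{qq}=\frac{s_0t^4}{4M^2}[1+o(1)]+O(\theta t^3+\theta^2t^2).$$

In particular $\mathcal G>0$ for small $t>0$. Condition (20) then says that the largest eigenvalue $\lambda_{\max}$ of $\frac12\Delta^{1/2}\mathcal G^{-1}\Delta^{1/2}$ is at most 1. The trace of this matrix is

$$\frac{\theta\mathcal G_{pp}+\eta\mathcal G_{qq}}{2\det\mathcal G}=\Phi(t)[1+o(1)],\qquad\Phi(t)=\frac{72M^2\theta+18\eta t^2}{v\,t^6}.$$

Its determinant is $O(\theta\eta/t^8)$, while $\Phi^2$ is at least a positive constant times $\theta\eta/t^{10}$. The determinant is thus $O(t^2)$ times the squared trace, and so

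$$\lambda_{\max}=\Phi(t)[1+o(1)].\tag{40}$$

Now $\Phi(\tau)=1$, and $t^4\Phi(t)$ is nonincreasing. Hence $\Phi\ge(\tau/t)^4$ for $t\le\tau$, and $\Phi\le(\tau/t)^4$ for $t\ge\tau$.

Choose $t_0$ so that the bracket in (40) is below 2 for $t\le t_0$ and small $\theta,\eta$. Then (20) holds on $[2\tau,t_0]$. On $(0,2\tau]$ the bracket tends uniformly to 1, because $\tau\to0$. For small enough $\theta$ and $\eta$, condition (20) therefore fails on $(0,(1-\delta)\tau]$ and holds on $[(1+\delta)\tau,2\tau]$. It also fails at $t=0$, where $\mathcal G=0$. ∎

## Appendix 3

We prove Theorem 3. We use the following theorem of Grossman and Miller [19]. Let $\dot X=\mathcal AX+\mathcal B*X$ and $X(0)=I$, with $\mathcal A$ constant and $\mathcal B\in L^1(0,\infty)$. If

$$\det\Big(s-\mathcal A-\int_0^\infty e^{-st}\mathcal B(t)\,dt\Big)\ne0\qquad\text{for }\mathrm{Re}\,s\ge0,$$

then $X\in L^1(0,\infty)$. The equation then gives $\dot X\in L^1$ as well, so $X(t)\to0$.

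It suffices to work in the sector $\sigma=1$, the other being its conjugate. A tilde now denotes the transform $\int_0^\infty e^{iwt}(\cdot)\,dt$. The dissipation kernel is $g^2\mu$, with $\mu$ given by (10). By (8) and (12), the free and the full responses are

$$\tilde x^0(w)=\frac1\hbar\sum_j\frac{\mathrm{sgn}(w_j)\,u_j\,\bar u_{j,q}}{w-w_j},\qquad
\tilde x=\frac{\tilde x^0}{\mathcal D},\qquad\mathcal D=1-g^2\tilde\mu\,\tilde x^0_q.$$

The characteristic determinant at $s=-iw$ is $-(w-w_1)(w-w_2)\mathcal D(w)$.

The function $\tilde\mu$ is bounded and continuous on $\mathrm{Im}\,w\ge0$. Since $\mu(-t)=-\overline{\mu(t)}$, Fourier inversion gives $\mathrm{Im}\,\tilde\mu(w_j)=-\pi\,\mathrm{sgn}(w_j)J(w_j)$. Near $w_j$ we can therefore write

$$(w-w_j)\mathcal D(w)=w-w_j+g^2\varphi_j(w),\qquad\mathrm{Im}\,\varphi_j(w_j)=\frac\pi\hbar J(w_j)|u_{j,q}|^2>0,$$

with $\varphi_j$ continuous and independent of $g$.

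Fix small disjoint closed upper half-discs about $w_1$ and $w_2$ on which $\mathrm{Im}\,\varphi_j\ge c_1>0$ and $|\varphi_j|\le c_2$. There, $|w-w_j+g^2\varphi_j|$ is at least $c_1g^2$ and at least $|w-w_j|-c_2g^2$. Hence

$$|w-w_j+g^2\varphi_j(w)|\ge c_3\big(|w-w_j|+g^2\big),\qquad c_3>0.\tag{41}$$

In the rest of the closed upper half-plane, $|\mathcal D|\ge\frac12$ for small $g$. The characteristic determinant thus has no zeros with $\mathrm{Im}\,w\ge0$. We conclude that $X\in L^1$ and $X(t)\to0$.

From (10), (13) and dominated convergence,

$$Y(t)\to Y_\infty=\frac{\hbar g^2}2\int J(w)c(w)\,\tilde x(w)\tilde x(w)^\dagger dw.$$

The region outside the half-discs contributes $O(g^2)$. Inside, substitute $w=w_j+g^2y$. By (41), the new integrand is bounded by a constant times $(1+|y|)^{-2}$. As $g\to0$, this contribution therefore tends to

$$\frac{J(w_j)c(w_j)|u_{j,q}|^2}{2\hbar}\,u_ju_j^\dagger\int\frac{dy}{|y+\varphi_j(w_j)|^2}=\frac12c(w_j)\,u_ju_j^\dagger .$$

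By (8), $Y_\infty\to\Sigma$ as $g\to0$. Using Lemma 1, choose $g_0$ so that, for $0<g<g_0$, we have $Y_\infty>0$ and the least eigenvalue of $Y_\infty+\frac i2\Omega_0$ has the sign of $T-T_c$. Fix such a $g$, and note that $B(t)\to0$.

(a) For large $t$ we have $Y-\frac i2B>0$. The factorization (33), with $\Omega_0$ replaced by zero, shows that $\chi_t$ is a positive definite function. By Bochner's theorem, $W_t\ge0$.

(b) If $T>T_c$, then $H_-(t)\to Y_\infty+\frac i2\Omega_0>0$, and Theorem 1(a) applies for large $t$.

(c) For any initial state, (14) gives $\chi_t(k)\to e^{-\frac12k^TY_\infty k}$ pointwise. Suppose that $W_t$ were ordinary along a sequence of times tending to infinity. The positivity of the matrices (3), formed with $\Omega_0$, would pass to the limit and give $Y_\infty+\frac i2\Omega_0\ge0$. This is false for $T<T_c$. ∎
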